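\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cFG}{\mathcal{FG}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\dBW}{\mathrm{dist}_{\mathrm{BW}}}
\newcommand{\PK}{\mathscr{P}_+(K,d)}
\newcommand{\eps}{\epsilon}
\newcommand{\tp}{\intercal}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
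\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Gaussian Adapted Barycenters by Conditioning]{Gaussian Adapted Wasserstein Barycenters by Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunasingam, Mattesini, Wiesel and Wong proved that finitely many filtered Gaussian processes have a Gaussian barycenter for the adapted Wasserstein distance, and that it is found by solving one Bures--Wasserstein barycenter problem per time step. Their proof rests on the theory of multicausal transport. We give a short proof from the definition of a bicausal coupling. Conditioning the noise of each input on the candidate process and completing a square yields an identity for the total cost. This identity gives existence and the optimal value, and its one-period case gives the Bures--Wasserstein decomposition. No nondegeneracy is assumed. The uniqueness theorem and the common-noise criterion of the same authors follow from the case of equality.
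\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{Wasserstein barycenter} of Agueh and Carlier \cite{AC11} averages probability measures by minimizing a weighted sum of squared transport distances. For stochastic processes one wants the average to take account of what is known at each time. This leads to the \emph{adapted Wasserstein distance} $\AW_2$, which admits only bicausal couplings; see \cite{BBP} for the general theory and \cite{GW24,AHP,ABGHP,GW26} for the Gaussian case. Acciaio, Kr\v{s}ek and Pammer \cite{AKP} introduced barycenters for this distance and related them to a transport problem with several marginals, called \emph{multicausal} transport.

\medskip
In the static setting, Gelbrich's inequality \cite{Gel} shows that a candidate barycenter of Gaussian measures may be replaced by the Gaussian measure with the same mean and covariance. The adapted analogue of that inequality is false \cite[Section~7]{GW26}. Gunasingam, Mattesini, Wiesel and Wong \cite[Theorems~3.2 and~3.3]{GMWW} showed that Gaussian inputs nevertheless have a Gaussian adapted barycenter, possibly driven by more noise coordinates than the inputs, and that the problem splits over time.

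Their proof, the only one we know of, begins with the equivalence of the barycenter and multicausal problems from \cite{AKP}, which involves gluing bicausal couplings. It characterizes the Gaussian multicausal couplings and finds an optimal one. It then brings the resulting barycenter into standard form, using a pseudoinverse argument and an extension of the closed formula for $\AW_2$ to rectangular factors. A separate argument in four steps identifies the problem at each time.

\medskip
The proof below needs no gluing, no multicausal couplings, no optimal bicausal couplings and no formula for $\AW_2$. Given a candidate $\bY$, we couple it to each input separately and take the conditional expectation of the input noise given $\cF_T^{\bY}$. These conditional expectations all live on the probability space of $\bY$, and bicausality makes them martingale differences there. Their covariance matrix at a given time has diagonal blocks at most $I_d$. Raising those blocks to $I_d$ produces a feasible point of a finite-dimensional problem, and this gives the sharp lower bound.

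\medskip
The theorems and corollaries proved here are due to \cite{GMWW}. So are the functional $\Phi_t$ and the use of orthogonality across time to split the cost. Completing the square around an average of transport maps comes from the static theory \cite{ABCM}, and conditional expectations replace the maps in the work \cite{CTF} on weak barycenters. The reduction of static Gaussian multimarginal transport to a problem about covariances is also known; see, for instance, \cite[Theorem~4.2]{DPKRG}. Our contribution is the identity in Lemma~\ref{lem:identity} and the derivation of the results from it.

\subsection{Statement of the main results}
Fix a horizon $T$, a dimension $d$, filtered Gaussian processes $\bX^1,\dots,\bX^K\in\cFG(T,d)$, and positive weights $\lambda_1,\dots,\lambda_K$ with sum one. The definitions are recalled in Section~\ref{sec:notation}. A \emph{barycenter} is a minimizer of
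\begin{equation}\label{eq:problem}
V:=\inf_{\bY\in\FP_2}\sum_{k=1}^K\lambda_k\AW_2^2(\bX^k,\bY),
\end{equation}
where $\bY$ ranges over all square-integrable filtered processes. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:existence} computes $V$ from $T$ \emph{local} problems over block correlation matrices. Every choice of local minimizers, with any factorization, gives an explicit Gaussian barycenter, and $Kd$ noise coordinates per time step suffice. This is \cite[Theorem~3.2]{GMWW}.
\item Theorem~\ref{thm:local} shows that each local problem is a Bures--Wasserstein barycenter problem. It includes the correspondence of minimizers, a trace identity and a value formula. This is \cite[Theorem~3.3]{GMWW}.
\end{enumerate}
Corollaries~\ref{cor:unique} and~\ref{cor:rank} recover from the same identity the uniqueness theorem of \cite{GMWW} and its criterion for $d$ noise coordinates to suffice. We do not revisit the restricted problem, the algorithms or the martingale constraint treated there.

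\subsection{Open questions}
Two of the questions in \cite{GMWW} can be made more specific.
\begin{enumerate}
\item \emph{Other noises.} Lemma~\ref{lem:identity} uses only that each input noise is a martingale difference sequence with identity covariance. For which non-Gaussian noises is the resulting lower bound sharp?
\item \emph{Continuous time.} The lemma uses no induction over time. Does conditioning the driving Brownian motions in the same way identify the barycenters of Gaussian Volterra processes?
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:notation} contains the definitions and one classical static formula. Section~\ref{sec:barycenter} proves the two main theorems. Section~\ref{sec:equality}, on which they do not depend, treats the case of equality.

\section{Notation and preliminary results}\label{sec:notation}

Let $[T]=\{1,\dots,T\}$. The Euclidean norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_{\mathrm F}$. The cone of symmetric positive semidefinite $N\times N$ matrices is $\mathscr S_+(N)$, and $\preceq$ is the associated order.

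\subsection{Adapted Wasserstein distance}
A \emph{filtered process} $\bY$ consists of a probability space $(\Omega^{\bY},\cF^{\bY},\bP^{\bY})$, a filtration $(\cF_t^{\bY})_{t\in[T]}$, and an adapted square-integrable process with values in $\R^n$. Its path is viewed as one vector $Y\in\R^{Tn}$, and $\cF_0^{\bY}$ is trivial. A coupling $\pi$ of $\bP^{\bX}$ and $\bP^{\bY}$ is \emph{bicausal} if, under $\pi$ and for all $t$,
\begin{equation}\label{eq:bicausal}
\text{(a)}\quad \cF_T^{\bX}\indep\cF_t^{\bY}\mid\cF_t^{\bX},
\qquad\qquad
\text{(b)}\quad \cF_T^{\bY}\indep\cF_t^{\bX}\mid\cF_t^{\bY}.
\end{equation}
Here the $\sigma$-fields are lifted to $\Omega^{\bX}\times\Omega^{\bY}$. When $T=1$, every coupling is bicausal. One defines $\AW_2^2(\bX,\bY)$ as the infimum of $\E_\pi\|X-Y\|^2$ over bicausal $\pi$. The space $\FP_2$ is obtained by identifying processes at distance zero.

\subsection{Filtered Gaussian processes}
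Let $a\in\R^{Tn}$ and $M_1,\dots,M_T\in\R^{Tn\times m}$, where the first $(t-1)n$ rows of $M_t$ vanish. Give $(\R^m)^T$ the standard Gaussian measure and the filtration generated by its coordinates $\eta_1,\dots,\eta_T$. We write $\bG^{a,M}$ for the filtered process on this space with path
\[
a+\sum_{t=1}^TM_t\eta_t.
\]
The setting of \cite{GMWW} is $n=d$. There $m=d$ gives the class $\cFG(T,d)$ of \emph{filtered Gaussian processes}, and $m=Kd$ gives the \emph{ensemble} class $\cFG_K(T,d)$. Our $M_t$ is the block column denoted by $M_{\cdot,t}$ in that paper.

\subsection{Bures--Wasserstein distance}
For $A,\Sigma\in\mathscr S_+(N)$, set
\begin{equation}\label{eq:BW}
\dBW^2(A,\Sigma):=\tr A+\tr\Sigma-2\tr\bigl((\Sigma^{1/2}A\Sigma^{1/2})^{1/2}\bigr).
\end{equation}
The interpretation of \eqref{eq:BW} as a transport cost is classical \cite{DL,OP}. We recall it with the usual proof; compare \cite[Section~2.2]{GW26}. It is not needed for Theorem~\ref{thm:existence}.

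\begin{lemma}\label{lem:BW}
Let $L\in\R^{N\times d}$ and $M\in\R^{N\times m}$ with $m\ge d$. The minimum of $\E\|L\eps-M\eta\|^2$ over couplings of standard Gaussian vectors $\eps\in\R^d$ and $\eta\in\R^m$ is $\dBW^2(LL^\tp,MM^\tp)$. It is attained by $\eps=Q\eta$ for some matrix $Q$ with $QQ^\tp=I_d$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $L^\tp M=\sum_{i=1}^ds_iu_iw_i^\tp$. By Cauchy--Schwarz,
\[
\E\langle L\eps,M\eta\rangle=\sum_is_i\E[(u_i^\tp\eps)(w_i^\tp\eta)]\le\sum_is_i,
\]
with equality for $\eps=\sum_iu_iw_i^\tp\eta$. With $\Sigma=MM^\tp$, the $s_i^2$ are the eigenvalues of $L^\tp\Sigma L$, which has the same nonzero eigenvalues as $\Sigma^{1/2}LL^\tp\Sigma^{1/2}$. So $\sum_is_i$ is the last trace in \eqref{eq:BW}.
\end{proof}

\section{The adapted barycenter}\label{sec:barycenter}

Write the inputs as $\bX^k=\bG^{a^k,L^k}$, with paths $X^k=a^k+\sum_tL_t^k\eps_t^k$ and noises $\eps_t^k\in\R^d$. Put
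\begin{gather*}
\bar a:=\sum_k\lambda_ka^k,\qquad
v:=\sum_k\lambda_k\|a^k-\bar a\|^2,\\
c_t:=\sum_k\lambda_k\|L_t^k\|_{\mathrm F}^2,\qquad
B_t:=[\lambda_1L_t^1\ \cdots\ \lambda_KL_t^K].
\end{gather*}
Let $\PK$ be the set of matrices $P=(P^{k,\ell})_{k,\ell\in[K]}\in\mathscr S_+(Kd)$ whose diagonal blocks $P^{k,k}$ all equal $I_d$. This set is nonempty and compact. The local problem at time $t$ is to minimize
\begin{equation}\label{eq:Phi}
\Phi_t(P):=c_t-\tr(B_tPB_t^\tp),\qquad P\in\PK.
\end{equation}
This is the trace functional of \cite{GMWW}, where $B_t$ appears as $\mathbf L_{\cdot,t}\Lambda$.

In the next two lemmas the state dimension $n$ is arbitrary. This will let us apply them to a single period. Everywhere else $n=d$.

\begin{lemma}[Cost identity]\label{lem:identity}
Let $\bY$ be any filtered process, and for each $k$ let $\pi^k$ be a bicausal coupling of $\bX^k$ and $\bY$. Regard
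\[
\xi_t^k:=\E_{\pi^k}[\eps_t^k\mid\cF_T^{\bY}]
\]
as a random vector on $\Omega^{\bY}$, and stack $\xi_t^1,\dots,\xi_t^K$ into $\xi_t\in\R^{Kd}$. Set
\[
R_t:=\diag\bigl(I_d-\Cov\xi_t^k\bigr)_{k\in[K]},\qquad
P_t:=\Cov\xi_t+R_t,\qquad
Z:=\bar a+\sum_tB_t\xi_t.
\]
Then $(\xi_t)$ is a martingale difference sequence for $(\cF_t^{\bY})$, $R_t\succeq0$, $P_t\in\PK$, and
\begin{equation}\label{eq:identity}
\sum_k\lambda_k\E_{\pi^k}\|X^k-Y\|^2
=v+\sum_t\Phi_t(P_t)+\sum_t\tr(B_tR_tB_t^\tp)+\E\|Y-Z\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bicausal}(b), $\xi_t^k=\E_{\pi^k}[\eps_t^k\mid\cF_t^{\bY}]$, so $(\xi_t)$ is adapted. By \eqref{eq:bicausal}(a),
\[
\E_{\pi^k}[\eps_t^k\mid\cF_{t-1}^{\bX^k}\vee\cF_{t-1}^{\bY}]
=\E[\eps_t^k\mid\cF_{t-1}^{\bX^k}]=0,
\]
so $\E[\xi_t\mid\cF_{t-1}^{\bY}]=0$. Jensen's inequality gives $\Cov\xi_t^k\preceq\Cov\eps_t^k=I_d$. Hence $R_t\succeq0$ and $P_t\in\PK$.

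Since $Z=\sum_k\lambda_k\E_{\pi^k}[X^k\mid\cF_T^{\bY}]$, the left side of \eqref{eq:identity} equals
\[
\sum_k\lambda_k\E\|X^k\|^2-2\E\langle Z,Y\rangle+\E\|Y\|^2
=v+\|\bar a\|^2+\sum_tc_t-\E\|Z\|^2+\E\|Y-Z\|^2.
\]
Martingale differences are orthogonal, so $\E\|Z\|^2=\|\bar a\|^2+\sum_t\tr\bigl(B_t(P_t-R_t)B_t^\tp\bigr)$. Substituting this gives \eqref{eq:identity}.
\end{proof}

The last two terms of \eqref{eq:identity} are nonnegative. They can be made to vanish for any prescribed $P_1,\dots,P_T$.

\begin{lemma}\label{lem:construction}
For $t\in[T]$, let $Q_t\in\R^{Kd\times m}$ satisfy $Q_tQ_t^\tp\in\PK$. Let $\bY=\bG^{\bar a,M}$ with $M_t=B_tQ_t$. Then there are bicausal couplings $\pi^k$ of $\bX^k$ and $\bY$ with
\[
\sum_k\lambda_k\E_{\pi^k}\|X^k-Y\|^2=v+\sum_t\Phi_t(Q_tQ_t^\tp).
\]
\end{lemma}

\begin{proof}
The first $(t-1)n$ rows of $B_t$ vanish, so $\bY$ is well defined. Let $\eta$ be its noise and set $\eps_t^k:=Q_t^k\eta_t$, where $Q_t^k$ is the $k$-th block row of $Q_t$. As $Q_t^k(Q_t^k)^\tp=I_d$, the law $\pi^k$ of $(\eps^k,\eta)$ has the required marginals. Condition \eqref{eq:bicausal}(a) holds because $(\eps_s^k)_{s>t}$ is independent of $(\eps_s^k,\eta_s)_{s\le t}$. Condition (b) holds because $(\eps_s^k)_{s\le t}$ is a function of $(\eta_s)_{s\le t}$. In Lemma~\ref{lem:identity} we now have $\xi_t=Q_t\eta_t$, so $R_t=0$, $P_t=Q_tQ_t^\tp$ and $Z=Y$.
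\end{proof}

\subsection{Existence of a Gaussian barycenter}

\begin{theorem}[Existence and value]\label{thm:existence}
Each $\Phi_t$ attains its minimum on $\PK$, and
\begin{equation}\label{eq:value}
V=v+\sum_{t=1}^T\min_{P\in\PK}\Phi_t(P).
\end{equation}
Take any local minimizers $P_t^\star$ and any factorizations $P_t^\star=Q_tQ_t^\tp$ with $Q_t\in\R^{Kd\times m}$. Then $\bG^{\bar a,M}$ with $M_t=B_tQ_t$ is a barycenter, and its path covariance is $\sum_tM_tM_t^\tp=\sum_tB_tP_t^\star B_t^\tp$. In particular, there is a barycenter in $\cFG_K(T,d)$.
\end{theorem}

\begin{proof}
The minima exist by compactness. By Lemma~\ref{lem:identity}, the cost of any $\bY$ under any bicausal couplings is at least the right side of \eqref{eq:value}. By Lemma~\ref{lem:construction}, $\bG^{\bar a,M}$ attains this bound. For the last assertion take $Q_t=(P_t^\star)^{1/2}$.
\end{proof}

\begin{remark}
The matrix $P_t$ of Lemma~\ref{lem:identity} is the covariance that $(\eps_t^1,\dots,\eps_t^K)$ would have if the $\pi^k$ were glued conditionally independently over $\cF_T^{\bY}$. Since the matrix can be written down directly, one need not construct this gluing or prove it multicausal. No regularity of the space $\Omega^{\bY}$ is required.
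\end{remark}

\subsection{The Bures--Wasserstein decomposition}
The noise at time $t$ contributes $A_t^k:=L_t^k(L_t^k)^\tp$ to the covariance of $X^k$. The Bures--Wasserstein barycenters of $A_t^1,\dots,A_t^K$ are the minimizers of
\[
F_t(\Sigma):=\sum_k\lambda_k\dBW^2(A_t^k,\Sigma),\qquad\Sigma\in\mathscr S_+(Td).
\]

\begin{theorem}[The local problems]\label{thm:local}
For each $t$, the map $P\mapsto B_tPB_t^\tp$ takes the set of minimizers of $\Phi_t$ onto the set of minimizers of $F_t$. Every minimizer $\overline\Sigma_t$ of $F_t$ satisfies
\begin{gather}
\min\Phi_t=\min F_t=c_t-\tr\overline\Sigma_t,\label{eq:local.value}\\
\tr\overline\Sigma_t=\sum_k\lambda_k\tr\Bigl(\bigl(\overline\Sigma_t^{1/2}A_t^k\overline\Sigma_t^{1/2}\bigr)^{1/2}\Bigr).\label{eq:trace}
\end{gather}
Consequently $V=v+\sum_t(c_t-\tr\overline\Sigma_t)$.
\end{theorem}

\begin{proof}
Fix $t$. We apply the two lemmas to the one-period inputs $L_t^k\eps^k$, with state dimension $n=Td$. All couplings are then bicausal. Lemma~\ref{lem:construction} with $Q=P^{1/2}$, together with Lemma~\ref{lem:BW}, gives
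\begin{equation}\label{eq:upper}
F_t(B_tPB_t^\tp)\le\Phi_t(P)\qquad\text{for all }P\in\PK.
\end{equation}
Conversely, write any $\Sigma\in\mathscr S_+(Td)$ as $MM^\tp$, where $M$ has at least $d$ columns. Lemma~\ref{lem:identity}, applied to $Y=M\eta$ and the optimal couplings of Lemma~\ref{lem:BW}, gives
\begin{equation}\label{eq:lower}
F_t(\Sigma)=\Phi_t(P)+\tr(B_tRB_t^\tp)+\E\|Y-B_t\xi\|^2,
\end{equation}
with $R\succeq0$ and $P=\Cov\xi+R\in\PK$. By \eqref{eq:upper} and \eqref{eq:lower}, $\inf F_t=\min\Phi_t$, and minimizers of $\Phi_t$ are sent to minimizers of $F_t$.

If $\Sigma$ minimizes $F_t$, then the matrix $P$ in \eqref{eq:lower} minimizes $\Phi_t$, while $B_tRB_t^\tp=0$ and $Y=B_t\xi$. Thus $\Sigma=B_t(P-R)B_t^\tp=B_tPB_t^\tp$, and the map is onto. Moreover $F_t(\Sigma)=\Phi_t(P)=c_t-\tr\Sigma$, which is \eqref{eq:local.value}. Expanding $F_t(\Sigma)$ in this equality by \eqref{eq:BW} gives \eqref{eq:trace}, because $\sum_k\lambda_k\tr A_t^k=c_t$. The formula for $V$ follows from \eqref{eq:value}.
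\end{proof}

\section{The case of equality}\label{sec:equality}

Let $\bY$ be any barycenter. For each $k$, choose a sequence of bicausal couplings $\pi^k$ whose costs tend to $\AW_2^2(\bX^k,\bY)$; we suppress the index of the sequence. Comparing \eqref{eq:identity} with \eqref{eq:value} and passing to a subsequence, we obtain
\begin{equation}\label{eq:limits}
P_t\to P_t^\star,\qquad B_tR_tB_t^\tp\to0,\qquad Z\to Y\ \text{ in }L^2(\bP^{\bY}),
\end{equation}
where $P_t^\star$ minimizes $\Phi_t$ for each $t$.

\subsection{A uniqueness condition}
The next result is \cite[Theorem~3.6]{GMWW}.

\begin{corollary}[Uniqueness]\label{cor:unique}
Suppose there are orthogonal $d\times d$ matrices $Q_t^k$ such that $G_t^{k,\ell}:=(L_t^kQ_t^k)^\tp L_t^\ell Q_t^\ell$ is symmetric positive definite for all $t,k,\ell$. Then $\overline{\bX}:=\bG^{\bar a,M}$ with $M_t=\sum_k\lambda_kL_t^kQ_t^k$ is the only barycenter in $\FP_2$.
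\end{corollary}

\begin{proof}
Realize $P\in\PK$ as the covariance of a centered vector $(e^1,\dots,e^K)$, and put $\zeta^k=(Q_t^k)^\tp e^k$. Then
\[
\tr(B_tPB_t^\tp)=\sum_{k,\ell}\lambda_k\lambda_\ell\Bigl(\tr G_t^{k,\ell}-\tfrac12\E\bigl\langle\zeta^k-\zeta^\ell,G_t^{k,\ell}(\zeta^k-\zeta^\ell)\bigr\rangle\Bigr).
\]
This is largest exactly when all $\zeta^k$ agree. So the only minimizer of $\Phi_t$ has blocks $Q_t^k(Q_t^\ell)^\tp$, and $\overline{\bX}$ is a barycenter by Theorem~\ref{thm:existence}.

Uniqueness is trivial for $K=1$, so let $K\ge2$. Multiplying each $Q_t^k$ on the right by $(Q_t^1)^\tp$ preserves the hypothesis, so we may assume $Q_t^1=I_d$. Let $\bY$ be a barycenter and take couplings as in \eqref{eq:limits}. For $k\ge2$ we have $\E_{\pi^1}[\eps_t^1(\xi_t^k)^\tp]=\E[\xi_t^1(\xi_t^k)^\tp]=P_t^{1,k}\to(Q_t^k)^\tp$. Hence
\[
\E_{\pi^1}\|Q_t^k\eps_t^1-\xi_t^k\|^2\le2d-2\tr(Q_t^kP_t^{1,k})\to0.
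\]
The left side also tends to zero for $k=1$, since the conditional expectation $\xi_t^1$ is at least as close to $\eps_t^1$ in $L^2(\pi^1)$ as $(Q_t^2)^\tp\xi_t^2$ is. Now $\overline{\bX}$ and $\bX^1$ have the same filtered probability space, so $\pi^1$ couples $\overline{\bX}$ and $\bY$ bicausally. Under this coupling,
\[
\overline X-Y=\sum_{t,k}\lambda_kL_t^k(Q_t^k\eps_t^1-\xi_t^k)+(Z-Y),
\]
whose second moment tends to zero. Thus $\AW_2(\overline{\bX},\bY)=0$.
\end{proof}

\subsection{Barycenters in \texorpdfstring{$\cFG(T,d)$}{FG(T,d)}}
The following is the equivalence of (i) and (iv) in \cite[Theorem~4.3]{GMWW}.

\begin{corollary}[Common-noise criterion]\label{cor:rank}
There is a barycenter in $\cFG(T,d)$ if and only if every $\Phi_t$ has a minimizer of rank $d$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:existence} with $m=d$. Conversely, let $\bY=\bG^{b,M}\in\cFG(T,d)$ be a barycenter. Applying the orthogonal projection $\E[\,\cdot\mid\cF_t^{\bY}]-\E[\,\cdot\mid\cF_{t-1}^{\bY}]$ to the last limit in \eqref{eq:limits} gives $B_t\xi_t\to M_t\eta_t$ in $L^2$. Taking covariances, $M_tM_t^\tp=B_tP_t^\star B_t^\tp$, which minimizes $F_t$. Now use \eqref{eq:lower} with the factor $M_t$, which has $d$ columns. The couplings of Lemma~\ref{lem:BW} are $\eps^k=Q^k\eta$ with $Q^k$ orthogonal. The resulting minimizer $P$ of $\Phi_t$ has blocks $Q^k(Q^\ell)^\tp$, and so has rank $d$.
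\end{proof}

The criterion can fail, as \cite[Example~3.10]{GMWW} shows.

\begin{example}
Take $T=2$, $d=1$, $K=3$, equal weights and zero means. Let $L_2^k=0$, and let $L_1^1,L_1^2,L_1^3\in\R^2$ be unit vectors with sum zero. Their pairwise inner products are $-\frac12$, so with $\mathbf 1=(1,1,1)^\tp$,
\[
\Phi_1(P)=\tfrac12+\tfrac1{18}\mathbf 1^\tp P\mathbf 1.
\]
The Gram matrix of the three vectors gives the minimum $\frac12$. A correlation matrix of rank one is $ss^\tp$ with $s\in\{-1,1\}^3$, and gives at least $\frac12+\frac1{18}$. Hence no barycenter lies in $\cFG(2,1)$.
\end{example}

\section{Conclusion}
For the quadratic cost, a coupling with a candidate barycenter matters only through the conditional expectation of the input noise given the candidate. Bicausality makes these conditional expectations orthogonal across time, Jensen's inequality bounds their covariances, and Gaussian noise attains the resulting bound. These three facts give both the Gaussian barycenter of \cite{GMWW} and its Bures--Wasserstein decomposition.

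\begin{thebibliography}{99}

\bibitem{ABGHP}
B.~Acciaio, D.~Bartl, A.~Grass, S.~Hou, and G.~Pammer.
The geometry of the adapted Bures--Wasserstein space.
arXiv:2602.00623, 2026.

\bibitem{AHP}
B.~Acciaio, S.~Hou, and G.~Pammer.
Entropic adapted Wasserstein distance on Gaussians.
\emph{Electron. Commun. Probab.}, 30, 2025.

\bibitem{AKP}
B.~Acciaio, D.~Kr\v{s}ek, and G.~Pammer.
Multicausal transport: barycenters and dynamic matching.
arXiv:2401.12748, 2024.

\bibitem{AC11}
M.~Agueh and G.~Carlier.
Barycenters in the Wasserstein space.
\emph{SIAM J. Math. Anal.}, 43(2):904--924, 2011.

\bibitem{ABCM}
P.~C. \'Alvarez-Esteban, E.~del Barrio, J.~A. Cuesta-Albertos, and C.~Matr\'an.
A fixed-point approach to barycenters in Wasserstein space.
\emph{J. Math. Anal. Appl.}, 441(2):744--762, 2016.

\bibitem{BBP}
D.~Bartl, M.~Beiglb\"ock, and G.~Pammer.
The Wasserstein space of stochastic processes.
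arXiv:2104.14245, 2021.

\bibitem{CTF}
E.~Cazelles, F.~Tobar, and J.~Fontbona.
A novel notion of barycenter for probability distributions based on optimal weak mass transport.
In \emph{Advances in Neural Information Processing Systems}, volume~34, 2021.

\bibitem{DPKRG}
S.~Dandapanthula, A.~Podkopaev, S.~P. Kasiviswanathan, A.~Ramdas, and Z.~Goldfeld.
Optimal transportation and alignment between Gaussian measures.
arXiv:2512.03579, 2025.

\bibitem{DL}
D.~C. Dowson and B.~V. Landau.
The Fr\'echet distance between multivariate normal distributions.
\emph{J. Multivariate Anal.}, 12(3):450--455, 1982.

\bibitem{Gel}
M.~Gelbrich.
On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces.
\emph{Math. Nachr.}, 147:185--203, 1990.

\bibitem{GMWW}
M.~Gunasingam, F.~Mattesini, J.~Wiesel, and T.-K.~L. Wong.
Adapted Wasserstein barycenters of Gaussian processes.
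arXiv:2604.22453, version dated July 10, 2026.

\bibitem{GW24}
M.~Gunasingam and T.-K.~L. Wong.
Adapted optimal transport between Gaussian processes in discrete time.
arXiv:2404.06625, 2024.

\bibitem{GW26}
M.~Gunasingam and T.-K.~L. Wong.
Adapted optimal transport between filtered Gaussian processes.
arXiv:2604.22159, 2026.

\bibitem{OP}
I.~Olkin and F.~Pukelsheim.
The distance between two random vectors with given dispersion matrices.
\emph{Linear Algebra Appl.}, 48:257--263, 1982.

\end{thebibliography}

\end{document}
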